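\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Time-uniform weak approximation of stochastic Volterra equations]
{Time-uniform weak convergence of a fully discrete approximation of a
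non-contractive stochastic evolution equation with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time approximation of the law of the solution of
$$
\dd X(t)+\Big(\int_0^t b(t-s)AX(s)\,\dd s\Big)\dd t=F(X(t))\,\dd t+\dd W^Q(t),
$$
where $-A$ is the Dirichlet Laplacian and $b$ behaves like $t^{\rho-2}$,
$1<\rho<2$, near zero. The drift is bounded and smooth, with no condition on its
size or sign. The noise must act on a finite number of low modes, and
$A^{(\nu-1/\rho)/2}Q^{1/2}$ is Hilbert--Schmidt for some $\nu\in(0,1/\rho]$.
For finite elements combined with backward Euler convolution quadrature, and
test functions with bounded second derivative, we prove
$$
\sup_{t_N\ge1}|\E\varphi(X_h^N)-\E\varphi(X(t_N))|
\le C\big(1+|\ln(\Delta t+h^{2/\rho})|\big)(\Delta t^{\rho\nu}+h^{2\nu}).
$$
This is essentially twice the finite-time strong order. The result covers the
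Riesz kernel with $\rho>3/2$ and exponentially tempered Riesz kernels with any
$\rho$. The equation and the scheme have unique limit laws, which differ by the
same amount. For the Riesz kernel they are approached at the optimal rate
$t^{1-\rho}$. For the Riesz kernel with $\rho\le3/2$ we obtain the error
estimate with a constant of order $t_N^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal O\subset\R^d$, $d\le3$, be a bounded convex polyhedral domain. Let
$H=L^2(\mathcal O)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$,
and let $A=-\Delta$ with $D(A)=H^2(\mathcal O)\cap H^1_0(\mathcal O)$. We
consider the stochastic Volterra equation
\begin{equation}\label{eq:main}
\dd X(t)+\Big(\int_0^t b(t-s)AX(s)\,\dd s\Big)\dd t=F(X(t))\,\dd t+\dd W^Q(t),
\quad t>0,
\end{equation}
with $X(0)=X_0\in H$. Here $W^Q=Q^{1/2}W$, and $W$ is a cylindrical Wiener
process on $H$ with normal filtration $\{\cF_t\}_{t\ge0}$. Equations of this
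kind describe viscoelastic materials and heat conduction with memory
\cite{CDP}. The model kernels are
\begin{equation}\label{eq:b}
b(t)=t^{\rho-2}e^{-at}/\Gamma(\rho-1),\qquad 1<\rho<2,\quad a\ge0.
\end{equation}
They are of positive type. We speak of the Riesz kernel if $a=0$ and of a
tempered kernel if $a>0$. The model drift, for $d\le2$, is $F(u)=f\circ u$ with
$f,f',f''$ bounded. Thus $f$ may be a large multiple of $\sin u$, or a truncated
double-well nonlinearity.

Let $V_h\subset H^1_0(\mathcal O)$ be the continuous piecewise linear functions
on a quasi-uniform family of triangulations with mesh size $h$. Let $P_h$ be the
orthogonal projection onto $V_h$, and define $A_h$ on $V_h$ by
$(A_h\psi,\chi)=(\nabla\psi,\nabla\chi)$. With $t_n=n\Delta t$ and
$w^n=W^Q(t_n)-W^Q(t_{n-1})$, the scheme is $X_h^0=P_hX_0$ and
\begin{equation}\label{eq:scheme}
X_h^n-X_h^{n-1}+\Delta t\sum_{k=1}^n\omega_{n-k}A_hX_h^k
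=\Delta t\,P_hF(X_h^{n-1})+P_hw^n,\quad n\ge1.
\end{equation}
The weights are those of Lubich's convolution quadrature \cite{Lubich},
$$
\widehat b\Big(\frac{1-z}{\Delta t}\Big)=\sum_{k\ge0}\omega_kz^k,\qquad|z|<1,
$$
where $\widehat b$ is the Laplace transform of $b$. Throughout we assume that
$$
\delta:=\Delta t+h^{2/\rho}\le1 .
$$

Suppose that $A^{(\nu-1/\rho)/2}Q^{1/2}$ is Hilbert--Schmidt for some
$\nu\in(0,1/\rho]$. Suppose also that the noise acts on the first $M$
eigenfunctions of $A$, where $M$ is determined by the Lipschitz constant of $F$.
Our main result states that
\begin{equation}\label{eq:intro}
\sup_{t_N\ge1}|\E\varphi(X_h^N)-\E\varphi(X(t_N))|
\le C(1+|\ln\delta|)(\Delta t^{\rho\nu}+h^{2\nu})
\end{equation}
for $\varphi\in C^2(H,\R)$ with bounded second derivative. It holds for all
tempered kernels, for the Riesz kernel with $\rho>3/2$, and for a wider class
described in Section \ref{sec:pre}. In these cases the laws of $X(t)$ and
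$X_h^n$ converge to limits $\mu$ and $\mu_{h,\Delta t}$ that do not depend on
$X_0$, and \eqref{eq:intro} also bounds the error between the limits. Hence
$\int\varphi\,\dd\mu$ can be computed from a single numerical trajectory. For
the Riesz kernel with $\rho\le3/2$ we prove the estimate with $Ct_N^{1/2}$ in
place of $C$. Whether this factor can be removed is left open.

For white noise in one dimension the orders in \eqref{eq:intro} are
$(1-\rho/2)_-$ in time and $(2/\rho-1)_-$ in space. For trace class noise they
are $1$ and $2$, up to the logarithm.

On a fixed time interval, these orders were obtained for $F=0$ by Kov\'acs and
Printems \cite{KPweak}. They are twice the strong orders of \cite{KPstrong}.
Andersson, Kov\'acs and Larsson \cite{AKL} extended them to Lipschitz drifts,
with an arbitrarily small loss. That proof rests on Gronwall's lemma, so its
constant grows exponentially in time. This matters more than it does for the
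heat equation. With the Riesz kernel, equilibrium is approached only at the rate
$t^{1-\rho}$. An exponentially growing constant therefore gives no better than a
negative power of $|\ln\delta|$ for the equilibrium error.

Without memory, long-time weak error estimates are well developed; see
\cite{Brehier,BK} for bounded drifts and \cite{CHS,CL} for superlinear ones.
The proofs use the exponential decay of the derivatives of the solution of the
Kolmogorov equation. Equation \eqref{eq:main} is not Markovian, and for the
Riesz kernel there is no exponential decay. Limit laws for Volterra equations in
Hilbert spaces are constructed in \cite{BBF} under a smallness condition on the
nonlinearity; see also \cite{BBCF}. Hamaguchi \cite{Ham} treats
finite-dimensional equations whose Markovian lifts are exponentially ergodic,
and proves convergence of the invariant measures of approximate lifts. We know
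of no earlier time-uniform weak error estimate for a non-contractive Volterra
evolution equation.

Our proof has two parts. First we write
$\varphi(X(T))=\E\varphi(X(T))+\int_0^T(U,\dd W)$ and show that
$\int_0^T\|U(s)\|_{L^2(\Omega,H)}\,\dd s$ is bounded independently of $T$. To do
so we cut time into long blocks. The influence of a block on the next one stays
below a constant smaller than one, however long the blocks are. Its total
influence on all later blocks tends to zero with the block length. Second, we
interpolate between the continuous and the discrete solution kernels and use the
noise to steer each resulting perturbation. The steering starts one time unit
after the perturbation. Starting at once would cost the $L^2$-norm of the error
kernel, which has only the strong order. The delay lets us pay its $L^1$-norm.

Several ingredients come from elsewhere. The elimination of the high modes goes
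back to \cite{KS,EMS}, low-mode steering to \cite{HM}, and the weighted total
variation distance to \cite{HMHarris}. The recursion between blocks is
Dobrushin's, in the one-sided form of \cite{FM}. Our condition $\rho>3/2$ is the
analogue of the square summability condition of Johansson and \"Oberg \cite{JO}
for chains of infinite order. Block couplings for such chains appear in
\cite{JOP,GT}.

Section \ref{sec:pre} contains the assumptions. In Section \ref{sec:det} we
prove deterministic estimates on the whole half-line and write \eqref{eq:main}
and \eqref{eq:scheme} in a common form. The bound on $U$ is proved in Section
\ref{sec:mem}. Section \ref{sec:rep} contains the steering estimates and a
formula for the weak error. The main results, Theorems \ref{thm:weak} and
\ref{thm:limit}, are stated and proved in Section \ref{sec:conv}.

\section{Preliminaries}\label{sec:pre}

We also write $\|\cdot\|$ for the operator norm on $H$. The Hilbert--Schmidt
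norm is $\|\cdot\|_{\HS}$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$ or
$L^p(\Omega,H)$. We put $\br t=1+t$. Let $(\lambda_k,e_k)_{k\ge1}$ be the
orthonormal eigenpairs of $A$ in increasing order, and let $\Pi_n$ be the
orthogonal projection onto the span of $e_1,\dots,e_n$.

We use the standard estimates (see \cite{Thomee})
\begin{equation}\label{eq:fem}
\|A^{-1}-A_h^{-1}P_h\|\le Ch^2,\quad \lambda_1\le A_h\le Ch^{-2},\quad
\|A^sv_h\|\le\|A_h^sv_h\|,
\end{equation}
for $v_h\in V_h$ and $0\le s\le1/2$. We also need Agmon's inequality and its
discrete version,
\begin{equation}\label{eq:agmon}
\|v\|_{L^\infty}\le C\|v\|^{1-d/4}\|Av\|^{d/4},\qquad
\|v_h\|_{L^\infty}\le C\|v_h\|^{1-d/4}\|A_hv_h\|^{d/4}.
\end{equation}
To deduce the second from the first, take $v=A^{-1}A_hv_h$. Then
$\|v-v_h\|\le Ch^2\|A_hv_h\|\le C\|v_h\|$. Comparing $v_h$ with the nodal
interpolant of $v$ by the inverse inequality gives
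$\|v_h\|_{L^\infty}\le\|v\|_{L^\infty}+Ch^{2-d/2}\|A_hv_h\|$, which suffices.

\begin{hypothesis}\label{hyp:b}
The kernel $b$ is real and its Laplace transform exists for
$\operatorname{Re}z>0$. The function $\ell=1/\widehat b$ extends analytically
and without zeros to a sector $\Sigma=\{z\ne0:|\arg z|\le\theta_0\}$ with
$\pi/2<\theta_0<\pi$. There are $\theta_1<\pi$, $\rho\in(1,2)$,
$\beta\in(1,2]$ and $\ell_0\ge0$ such that, on $\Sigma$, we have
$|\arg(z\ell(z))|\le\theta_1$ and
$$
|\ell(z)|\le C|z|^{\rho-1}\ \text{ for }|z|\ge1,\qquad
|\ell(z)-\ell_0|\le C|z|^{\beta-1}\ \text{ for }|z|\le1.
$$
\end{hypothesis}

The exponent $\rho$ governs smoothing, and $\beta$ governs the decay of the
memory. For \eqref{eq:b} we have $\ell(z)=(z+a)^{\rho-1}$. The assumption then
holds for any $\theta_0\in(\pi/2,\pi/\rho)$, with
$$
\beta=\rho\ \text{ for the Riesz kernel},\qquad
\beta=2\ \text{ for a tempered kernel}.
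$$

\begin{hypothesis}\label{hyp:F}
One of the following holds.
\begin{itemize}
\item[(i)] $F\in C^2(H,H)$, and $F,F',F''$ are bounded. We then put $\cB=H$ and
$\sigma=0$.
\item[(ii)] $F(u)=f\circ u$, where $f\in C^2(\R)$ and $f,f',f''$ are bounded,
and $\rho d<4$. We then put $\cB=L^1(\mathcal O)$ and $\sigma=\rho d/4$.
\end{itemize}
\end{hypothesis}

\begin{hypothesis}\label{hyp:Q}
The operator $Q$ is bounded, self-adjoint and nonnegative, and
$\|A^{(\nu-1/\rho)/2}Q^{1/2}\|_{\HS}<\infty$ for some $\nu\in(0,1/\rho]$. The
range of $Q^{1/2}$ contains $e_1,\dots,e_M$, where $M$ satisfies \eqref{eq:M}
below.
\end{hypothesis}

Condition \eqref{eq:M} holds as soon as $\lambda_{M+1}\ge C_0\Lip(F)^{2\rho}$,
where $C_0$ depends only on $b$, $\mathcal O$ and the mesh family. Assumptions
\ref{hyp:b}--\ref{hyp:Q} are in force from now on. We set
$$
P=\Pi_M,\qquad\gamma=\tfrac12(1/\rho-\nu),\qquad
\alpha=\rho\gamma=\tfrac12(1-\rho\nu)\in[0,\tfrac12).
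$$
We fix a bounded operator $\Lambda=\Lambda P$ with $Q^{1/2}\Lambda=P$. The
eigenfunctions are bounded, so $P$ and $\Lambda$ are bounded from $\cB$ to $H$.

Constants $C$ never depend on the time horizon, $h$, $\Delta t$, $X_0$ or the
test function. They depend on $F$ only through bounds for $\sup\|F\|$, for
$\Lip(F)$, and for $F''$ as a bilinear map $H\times H\to\cB$.

The resolvent family of \eqref{eq:main} is
\begin{equation}\label{eq:S}
S(t)=\frac1{2\pi i}\int_{\Gamma_t}e^{zt}\widehat S(z)\,\dd z,\qquad
\widehat S(z)=\ell(z)(z\ell(z)+A)^{-1}.
\end{equation}
The contour $\Gamma_t\subset\Sigma$ consists of the rays $\arg z=\pm\theta_0$,
$|z|\ge1/t$, joined by an arc of radius $1/t$. We define $S_h(t)$ in the same
way from $\widehat S_h(z)=\ell(z)(z\ell(z)+A_h)^{-1}P_h$. Both families are
self-adjoint. By the solution of \eqref{eq:main} we mean the solution of
\begin{equation}\label{eq:mild}
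X(t)=S(t)X_0+\int_0^tS(t-s)F(X(s))\,\dd s+\int_0^tS(t-s)\,\dd W^Q(s).
\end{equation}

For $a\ge0$ we define the weights
$$
m_a(t)=t^{-a}\ \text{ for }0<t\le1,\qquad m_a(t)=t^{-\beta}\ \text{ for }t>1.
$$
They are nonincreasing, and $m_a(t/2)\le Cm_a(t)$. Let $*$ denote convolution on
$(0,\infty)$. Splitting the integral at $t/2$ shows that
\begin{equation}\label{eq:conv}
m_a*m_0\le Cm_0,\qquad0\le a<1.
\end{equation}
For a scalar or $H$-valued function $y$ we write
$\overline y=\|y\|+m_0*\|y\|$. Finally we put
$$
\eta(t)=\min\Big\{1,\frac\delta{\min(t,1)}\Big\},\qquad
\Theta=\delta^{\rho\nu}(1+|\ln\delta|).
$$

\section{Deterministic estimates}\label{sec:det}

For bounded times, estimates of the following kind are in \cite{LST,KPweak}. We
need them with integrable decay at infinity.

\begin{proposition}\label{prop:S}
For $t>0$ and $k=0,1,2$,
\begin{gather*}
\|S^{(k)}(t)\|+\|S_h^{(k)}(t)\|\le Ct^{-k}m_0(t),\\
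\|AS(t)\|+\|A_hS_h(t)\|+h^{-2}\|S(t)-S_h(t)\|\le Cm_\rho(t).
\end{gather*}
\end{proposition}

\begin{proof}
Put $w=z\ell(z)$, $R=(I+wA^{-1})^{-1}$ and $R_h=(I+wA_h^{-1}P_h)^{-1}$. Since
$|\arg w|\le\theta_1$, the operators $R$ and $R_h$ are uniformly bounded on
$\Sigma$, and they differ from $I$ by $O(|w|)$. Moreover
\begin{gather*}
z\widehat S=I-R,\qquad z\widehat S_h=I-R_h,\\
A\widehat S=\ell R,\qquad A_h\widehat S_h=\ell P_hR_h,\qquad
\widehat S-\widehat S_h=\ell R_h(A^{-1}-A_h^{-1}P_h)R.
\end{gather*}
If $t\le1$, then $|z|\ge1$ on $\Gamma_t$. The claims follow from \eqref{eq:S},
\eqref{eq:fem} and the bound
$\int_{\Gamma_t}|e^{zt}||z|^{s-1}|\dd z|\le C_st^{-s}$.

Let $t>1$. On $\Sigma$, each of $A\widehat S$, $A_h\widehat S_h$ and
$h^{-2}(\widehat S-\widehat S_h)$ is a constant operator plus
$O(|z|^{\beta-1}+|z|)$. The constant does not contribute, because
$\int_{\Gamma_t}z^ke^{zt}\,\dd z=0$. Hence the $k$-th derivatives of $AS$,
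$A_hS_h$ and $h^{-2}(S-S_h)$ are $O(t^{-\beta-k})$. Since $A,A_h\ge\lambda_1$,
all the claims follow.
\end{proof}

Let $K(t,s)$, $0\le s<t$, be a measurable family of self-adjoint operators,
extended by zero to $s\ge t$. We call $K$ \emph{admissible} with constant $c$
if, with $\tau=t-s$,
\begin{equation}\label{eq:adm}
\begin{gathered}
\|K(t,s)\|\le c\,m_0(\tau),\qquad
\|A^{1/(2\rho)}K(t,s)\|\le c\,m_{1/2}(\tau),\\
\|K(t,s)v\|\le c\,m_\sigma(\tau)\|v\|_{\cB},\quad v\in H.
\end{gathered}
\end{equation}
For fixed $c$ these kernels form a convex set. Interpolation between the first
two bounds gives $\|A^\gamma K(t,s)\|\le c\,m_\alpha(\tau)$. By self-adjointness,
\begin{equation}\label{eq:KHS}
\|K(t,s)v\|\le c\,m_\alpha(\tau)\|A^{-\gamma}v\|,\qquad
\|K(t,s)Q^{1/2}\|_{\HS}\le Cm_\alpha(\tau).
\end{equation}

As in \cite{KPstrong}, taking generating functions in \eqref{eq:scheme} gives
$$
X_h^n=B_nX_0+\sum_{k=1}^nB_{n-k+1}\big(\Delta t\,F(X_h^{k-1})+w^k\big).
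$$
Here $B_0=P_h$ and
$\sum_{k\ge1}B_kz^{k-1}=\Delta t^{-1}\widehat S_h((1-z)/\Delta t)$, that is,
\begin{equation}\label{eq:Bk}
B_k=\int_0^\infty S_h(s\Delta t)\frac{s^{k-1}e^{-s}}{(k-1)!}\,\dd s,\qquad k\ge1.
\end{equation}
For $s<t$ with $t\in[t_n,t_{n+1})$ and $s\in[t_j,t_{j+1})$, we define
$$
K_0(t,s)=S(t-s),\qquad K_1(t,s)=\mathbf 1_{\{j<n\}}B_{n-j}.
$$
We also put $g_0(t)=S(t)X_0$ and $g_1(t)=B_nX_0$.

\begin{theorem}\label{thm:det}
The kernels $K_0$ and $K_1$ are admissible with a constant $c$ that is
independent of $h$ and $\Delta t$. With $E=K_1-K_0$ and $\tau=t-s$,
\begin{gather}
\|E(t,s)\|\le Cm_0(\tau)\eta(\tau),\qquad
\|g_1(t)-g_0(t)\|\le Cm_0(t)\eta(t)\|X_0\|,\label{eq:E1}\\
\|E(t,s)v\|\le Cm_\alpha(\tau)\eta(\tau)^{\rho\nu}\|A^{-\gamma}v\|.\label{eq:E2}
\end{gather}
\end{theorem}

\begin{proof}
Proposition \ref{prop:S}, interpolation and \eqref{eq:fem} give the first two
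bounds in \eqref{eq:adm} for $S(\tau)$ and $S_h(\tau)$. If $\cB=L^1$, the third
follows from \eqref{eq:agmon} by duality.

Formula \eqref{eq:Bk} says that $B_k=\E S_h(\tau_k)$, where $\tau_k$ is a gamma
variable with mean $t_k$ and variance $t_k^2/k$. The event $\{\tau_k\le t_k/2\}$
has probability at most $e^{-c_0k}$ for some $c_0>0$. Since $t_k\le k$, we have
$m_0(t_k)\ge k^{-2}$. For $0\le a<1$ choose $p>1$ with $pa<1$. Then
$$
\E(\tau_k/t_k)^{-pa}=k^{pa}\Gamma(k-pa)/\Gamma(k)\le C.
$$
As $m_a(t)\le t^{-a}$, H\"older's inequality gives
$$
\E m_a(\tau_k)\le m_a(t_k/2)+Ct_k^{-a}e^{-c_0(1-1/p)k}\le Cm_a(t_k).
$$
So $B_k$ satisfies the bounds \eqref{eq:adm} with $t_k$ in place of $\tau$. Since
$t-s\le2t_{n-j}$ when $j<n$, the kernel $K_1$ is admissible.

Next consider the remainder $S_h(\tau_k)-S_h(t_k)-(\tau_k-t_k)S_h'(t_k)$. Its
norm is at most $Ct_k^{-2}m_0(t_k)(\tau_k-t_k)^2$ if $\tau_k>t_k/2$, and at most
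$C$ otherwise. Taking expectations, we get
$$
\|B_k-S_h(t_k)\|\le Ck^{-1}m_0(t_k).
$$
If $\tau\le2\delta$, the first bound in \eqref{eq:E1} follows from boundedness.
If $\tau>2\delta$, then $k=n-j\ge1$ and $|\tau-t_k|<\Delta t<\tau/2$. Proposition
\ref{prop:S} now gives
$$
\|B_k-S(\tau)\|\le C\frac{\Delta t}\tau m_0(\tau)+Ch^2m_\rho(\tau)
\le Cm_0(\tau)\eta(\tau),
$$
because $h^2\le\delta^\rho$. The same argument with $s=0$ bounds $g_1-g_0$.
Finally, \eqref{eq:E2} follows from
$\|A^\gamma E\|\le\|E\|^{\rho\nu}\|A^{1/(2\rho)}E\|^{1-\rho\nu}$.
\end{proof}

From now on, admissibility refers to the constant $c$ of this theorem. Using
\eqref{eq:conv}, we fix $M\ge0$ so that
\begin{equation}\label{eq:M}
c\Lip(F)\lambda_{M+1}^{-1/(2\rho)}\,m_{1/2}*m_0\le\tfrac12m_0.
\end{equation}

\begin{lemma}\label{lem:gron}
Let $K$ be admissible and $r\ge0$. Let either $\chi\equiv1$ or
$\chi=\mathbf 1_{[r+1,\infty)}$. Suppose that $u,a\ge0$ are locally integrable,
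vanish on $[0,r)$, and satisfy
$$
u(t)\le a(t)+\Lip(F)\int_0^t\|K(t,s)(I-\chi(s)P)\|\,u(s)\,\dd s.
$$
Then $u\le C\overline a$.
\end{lemma}

\begin{proof}
Put $k=c\Lip(F)\min\{m_0,\lambda_{M+1}^{-1/(2\rho)}m_{1/2}\}$. Then
$$
\Lip(F)\|K(t,s)(I-P)\|\le k(t-s).
$$
By \eqref{eq:M}, the $n$-fold convolution of $k$ is at most $C2^{-n}m_0$. If
$\chi\equiv1$, iterating $u\le a+k*u$ proves the claim.

In the other case, $u\le a+Cm_0*(u\mathbf 1_{[r,r+1]})+k*u$. The classical
Gronwall lemma gives $\int_r^tu\le C\int_r^ta$ for $r\le t\le r+1$. On an
interval of length one, $m_0$ varies by a factor of at most $4$. Hence
$m_0*(u\mathbf 1_{[r,r+1]})\le Cm_0*a$, and so $u\le C\overline a+k*u$. We
conclude by the same iteration and \eqref{eq:conv}.
\end{proof}

Fix $T>0$. Let $\cH$ be the $L^2$-space of $H$-valued functions on $[0,T]$ with
respect to Lebesgue measure plus a unit mass at $T$. Thus an element of $\cH$
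has a well-defined value at $T$. For an admissible kernel we write
$(\cK y)(t)=\int_0^tK(t,s)y(s)\,\dd s$. Given a deterministic $g\in\cH$,
consider
\begin{equation}\label{eq:gen}
X=G+\cK F(X),\qquad G=g+Y,\qquad Y(t)=\int_0^tK(t,s)\,\dd W^Q(s).
\end{equation}
By \eqref{eq:KHS}, $Y\in L^2(\Omega,\cH)$, and we take a progressively
measurable version. Picard iteration solves the first equation uniquely for
every $G\in\cH$. Since $F$ is bounded, $m_0\in L^1$ and $m_\alpha\in L^2$,
\begin{equation}\label{eq:mom}
\|X(t)-g(t)\|_p\le C_p,\qquad p<\infty.
\end{equation}
The choice $(K_0,g_0)$ gives \eqref{eq:mild}. The choice $(K_1,g_1)$ gives the
process that equals $X_h^n$ on $[t_n,t_{n+1})$.

\section{Loss of memory}\label{sec:mem}

Let $X$ solve \eqref{eq:gen} with any admissible kernel $K$. If $\varphi(X(T))$
is square integrable, the martingale representation theorem gives
\begin{equation}\label{eq:U}
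\varphi(X(T))=\E\varphi(X(T))+\int_0^T(U(s),\dd W(s)).
\end{equation}
We extend $U$ by zero beyond $T$. For integers $0\le k<T$ we put
$$
u_k=\Big(\int_k^{k+1}\|U(s)\|_2^2\,\dd s\Big)^{1/2}.
$$

\begin{theorem}\label{thm:mem}
If $\beta>3/2$ and $\varphi:H\to\R$ is Lipschitz, then
$$
u_k\le C\Lip(\varphi)\br{T-k}^{-3/2}.
$$
The constant does not depend on $K$, $g$, $T$ or $k$.
\end{theorem}

\begin{proof}
We may assume $\Lip(\varphi)\le1$. Let $L\ge1$ be an integer, to be chosen in
Step 4. Until then all constants are independent of $L$. Put
$$
\varepsilon=L^{3/2-\beta},\qquad n=\lceil T/L\rceil-1,\qquad
I_j=[jL,(j+1)L)\cap[0,T).
$$
Let $\cH_j$ be the subspace of functions in $\cH$ that vanish on $[0,jL)$.

\emph{Step 1: a chain of blocks.} For $G\in\cH$ let $\Psi(G)$ be the solution of
$$
Z=G+\cK(I-P)F(Z).
$$
Lemma \ref{lem:gron} gives
\begin{equation}\label{eq:Psi}
\|\Psi(G)(t)-\Psi(G')(t)\|\le C\,\overline{G-G'}(t).
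\end{equation}
In particular $\Psi(G)(t)$ depends only on the restriction of $G$ to $[0,t]$.
Define
$$
Y_j(t)=\int_{I_j}K(t,s)\,\dd W^Q(s),\qquad
\zeta_j=Y_j+\cK\big(\mathbf 1_{I_j}PF(X)\big)\in\cH_j.
$$
Then $X=\Psi(g+\zeta_0+\dots+\zeta_n)$, and $\zeta_j$ is
$\cF_{(j+1)L}$-measurable.

For $z=(z_0,\dots,z_{j-1})\in\cH_0\times\dots\times\cH_{j-1}$ put
$g_z=g+z_0+\dots+z_{j-1}$. The equation
\begin{equation}\label{eq:block}
\zeta=Y_j+\cK\big(\mathbf 1_{I_j}PF(\Psi(g_z+\zeta))\big)
\end{equation}
has a unique solution, by \eqref{eq:Psi} and Picard iteration. The solution
depends continuously on $(z,Y_j)$. Denote its law by $\pi_j(\cdot\,|z)$. Since
$Y_j$ is independent of $\cF_{jL}$, the conditional law of $\zeta_j$ given
$\cF_{jL}$ is $\pi_j(\cdot\,|\zeta_0,\dots,\zeta_{j-1})$.

The process $v_z=\Lambda F(\Psi(g_z+Y_j))$ is bounded and progressively
measurable. Girsanov's theorem and uniqueness in \eqref{eq:block} give
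\begin{equation}\label{eq:girs}
\begin{gathered}
\int\psi\,\dd\pi_j(\cdot\,|z)=\E[\psi(Y_j)R_z],\\
R_z=\exp\Big(\int_{I_j}(v_z,\dd W)-\frac12\int_{I_j}\|v_z\|^2\,\dd s\Big).
\end{gathered}
\end{equation}

\emph{Step 2: the size of a block.} For $y\in\cH_j$ put
$$
V_j(y)=\|\overline y\|_{L^2(I_{j+1})}
+\varepsilon^{-1}\sup_{i\ge2}i^{3/2}\|\overline y\|_{L^2(I_{j+i})}
+\br{n-j}^{3/2}\,\overline y(T).
$$
We claim that
\begin{equation}\label{eq:V}
\int V_j^2\,\dd\pi_j(\cdot\,|z)\le V_*^2,
\end{equation}
where $V_*>0$ is independent of $j$, $z$ and $L$.

Let $\zeta$ solve \eqref{eq:block} and let $p\ge2$. Since $F$ is bounded,
\eqref{eq:KHS} gives
$$
\|\zeta(t)\|_p\le C(m_0*\mathbf 1_{I_j})(t)
+C_p\big((m_\alpha^2*\mathbf 1_{I_j})(t)\big)^{1/2}\le C_p.
$$
If $t\ge(j+1)L$, the square root is at most $C(m_0*\mathbf 1_{I_j})(t)$. To see
this, cut $I_j$ into unit intervals and bound the $\ell^2$-norm by the
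$\ell^1$-norm. By \eqref{eq:conv}, it follows that
$\|\overline\zeta(t)\|_p\le C_p$ for all $t$, and that
$$
\|\overline\zeta((j+1)L+\tau)\|_p\le C_p\int_\tau^{\tau+L}m_0(s)\,\dd s
\le C_p\min\{\br\tau^{1-\beta},L\tau^{-\beta}\},\quad\tau>0.
$$
As $\beta>3/2$, the function $\br\tau^{1-\beta}$ is square integrable. This
bounds the first term of $V_j(\zeta)$. The last term is bounded because
$\|\overline\zeta(T)\|_p\le C_p\br{n-j}^{-\beta}$. For $i\ge2$, Minkowski's
inequality gives
$$
\big\|\,\|\overline\zeta\|_{L^2(I_{j+i})}\big\|_p\le C_p\,\varepsilon\,i^{-\beta}.
$$
So the $p$-th moment of the middle term is at most
$C_p\sum_ii^{-p(\beta-3/2)}$, which is finite for large $p$. This proves
\eqref{eq:V}.

\emph{Step 3: the influence of one block on another.} Let $z$ and $z'$ differ
only in the coordinate $i<j$. Write $R=R_z$, $R'=R_{z'}$ and
$\mathcal V=V_i(z_i)+V_i(z_i')$. By \eqref{eq:Psi} we have
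$\|v_z-v_{z'}\|_{L^2(I_j,H)}\le D$, with the deterministic bound
$$
D=C_1\mathcal V\ \text{ if }j-i=1,\qquad
D=C_1\varepsilon(j-i)^{-3/2}\mathcal V\ \text{ if }j-i\ge2.
$$
The variable $\sqrt{RR'}$ is the stochastic exponential of $(v_z+v_{z'})/2$
multiplied by $\exp(-\frac18\int_{I_j}\|v_z-v_{z'}\|^2\,\dd s)$. Hence
$\E\sqrt{RR'}\ge e^{-D^2/8}$, and in particular
$\|\sqrt R-\sqrt{R'}\|_2\le D/2$.

For $\kappa>0$ put $\mathcal D=\E[(1+\kappa V_j(Y_j))|R-R'|]$. We write
$|R-R'|=|\sqrt R-\sqrt{R'}|\,(\sqrt R+\sqrt{R'})$. The Cauchy--Schwarz
inequality, \eqref{eq:girs} and \eqref{eq:V} give
\begin{equation}\label{eq:two}
\mathcal D\le2(1-e^{-D^2/4})^{1/2}+2\kappa V_*,\qquad
\mathcal D\le(1+\kappa V_*)D.
\end{equation}
Now fix
$$
q=(1-e^{-4C_1^2V_*^2})^{1/2}<1,\qquad\kappa=\frac{1-q}{2V_*}.
$$
Suppose $j-i=1$. By the first bound in \eqref{eq:two}, the ratio
$\mathcal D/(2+\kappa\mathcal V)$ is at most $(1+q)/2$ when
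$\mathcal V\le4V_*$. It is at most $(1+\kappa V_*)/(1+2\kappa V_*)$ when
$\mathcal V>4V_*$. For $j-i\ge2$ we use the second bound. In summary,
\begin{equation}\label{eq:dob}
\mathcal D\le c_{j-i}(2+\kappa\mathcal V),\qquad c_1<1,\qquad
c_l=C_2\,\varepsilon\,l^{-3/2}\ \text{ for }l\ge2.
\end{equation}
The numbers $\kappa$, $c_1$ and $C_2$ do not depend on $L$.

\emph{Step 4: the recursion.} Put
$\psi_n(z_0,\dots,z_n)=\varphi(\Psi(g+z_0+\dots+z_n)(T))$. For $j=n,\dots,0$
define
$$
\psi_{j-1}(z)=\int\psi_j(z,y)\,\pi_j(\dd y|z).
$$
For a function $\psi$ of several blocks, let $\osc_i\psi$ be the least constant
such that
$$
|\psi(z)-\psi(z')|\le\osc_i\psi\cdot\big(2+\kappa V_i(z_i)+\kappa V_i(z_i')\big)
$$
whenever $z$ and $z'$ differ only in the coordinate $i$. By \eqref{eq:Psi},
$\osc_i\psi_n\le C\br{n-i}^{-3/2}$.

For $z,z'$ as in Step 3 and any constant $\xi$, we have
\begin{align*}
\psi_{j-1}(z)-\psi_{j-1}(z')
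&=\int\big(\psi_j(z,y)-\psi_j(z',y)\big)\,\pi_j(\dd y|z)\\
&\quad+\E\big[(\psi_j(z',Y_j)-\xi)(R-R')\big].
\end{align*}
Write $o_j=\osc_j\psi_j$ and take
$\xi=\inf_y\{\psi_j(z',y)+o_j(1+\kappa V_j(y))\}$. Then
$|\psi_j(z',\cdot)-\xi|\le o_j(1+\kappa V_j)$. Hence \eqref{eq:dob} gives
$$
\osc_i\psi_{j-1}\le\osc_i\psi_j+c_{j-i}\,o_j.
$$
By backward induction and \eqref{eq:V}, all these quantities and integrals are
finite. Summing over $j$, we obtain
\begin{equation}\label{eq:ren}
o_i\le C\br{n-i}^{-3/2}+\sum_{l=1}^{n-i}c_l\,o_{i+l}.
\end{equation}

Let $d_k=(k+k_0)^{-3/2}$. Choose $k_0\ge1$ so large that
$c_1d_{k-1}\le\frac12(1+c_1)d_k$ for all $k\ge1$. We have
$\sum_{l=2}^kl^{-3/2}d_{k-l}\le Cd_k$, and $\varepsilon\to0$ as $L\to\infty$. We
may therefore fix $L$ so that
$$
\sum_{l=1}^kc_l\,d_{k-l}\le\tfrac14(3+c_1)\,d_k,\qquad k\ge1.
$$
Since $\frac14(3+c_1)<1$, backward induction in \eqref{eq:ren} gives
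$o_i\le Cd_{n-i}$.

By Step 1, $\E[\varphi(X(T))|\cF_{(j+1)L}]=\psi_j(\zeta_0,\dots,\zeta_j)$.
Therefore
\begin{align*}
\Big|\int_{I_j}(U,\dd W)\Big|
&=|\psi_j(\zeta_0,\dots,\zeta_j)-\psi_{j-1}(\zeta_0,\dots,\zeta_{j-1})|\\
&\le o_j\big(2+\kappa V_j(\zeta_j)+\kappa V_*\big).
\end{align*}
By \eqref{eq:V} and It\^o's isometry, $u_k\le C\br{n-j}^{-3/2}$ for $k\in I_j$.
Since $L$ is now a fixed constant, the theorem follows.
\end{proof}

Our test functions may grow quadratically. We normalize them by
\begin{equation}\label{eq:phi}
\varphi\in C^2(H,\R),\qquad\|D\varphi(0)\|+\sup_{x\in H}\|D^2\varphi(x)\|\le1.
\end{equation}

\begin{corollary}\label{cor:U}
Let $\varphi$ satisfy \eqref{eq:phi} and let $T\ge1$. If $\beta>3/2$, then
$$
\int_0^T\|U(s)\|_2\,\dd s\le C(1+\|g(T)\|).
$$
If $1<\beta\le3/2$, the same holds with $CT^{1/2}$ in place of $C$.
\end{corollary}

\begin{proof}
Put $a=1+\|g(T)\|$. By \eqref{eq:mom},
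$\|\varphi(X(T))-\varphi(g(T))\|_2\le Ca$. It\^o's isometry and the
Cauchy--Schwarz inequality give the second claim.

Let $\beta>3/2$ and $r\ge1$. Let $\varphi_r$ be $\varphi$ composed with the
nearest point projection onto the ball of radius $r$ about $g(T)$. Then
$\Lip(\varphi_r)\le Car$. By \eqref{eq:mom},
$\|(\varphi-\varphi_r)(X(T))\|_2\le Car^{-5}$. Since $U$ is linear in
$\varphi$, Theorem \ref{thm:mem} gives
$$
u_k\le Ca\big(r\br{T-k}^{-3/2}+r^{-5}\big).
$$
The choice $r=\br{T-k}^{1/4}$ yields $u_k\le Ca\br{T-k}^{-5/4}$. It remains to
note that $\int_0^T\|U(s)\|_2\,\dd s\le\sum_ku_k$.
\end{proof}

\section{Error representation}\label{sec:rep}

In this section $T\ge1$, and $\varphi\in C^2(H,\R)$ has a bounded second
derivative. We also suppose that $F\in C^2(H,H)$ with bounded derivatives. The
next remark shows that this loses nothing.

\begin{remark}\label{rem:smooth}
In case (ii) of Assumption \ref{hyp:F}, put $F_n=F\circ\Pi_n$. Since
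$\Pi_nH\subset L^\infty$ is finite-dimensional, $F_n\in C^2(H,H)$ with bounded
derivatives. It obeys the same bounds as $F$, including
$\|F_n''(x)(y,z)\|_{L^1}\le\sup|f''|\,\|y\|\,\|z\|$. By Gronwall's lemma and
dominated convergence, the corresponding solutions of \eqref{eq:gen} converge to
$X$ in $L^2(\Omega,\cH)$. Hence every estimate for $\E\varphi(X(T))$ with
constants as in Section \ref{sec:pre} passes from $F_n$ to $F$.
\end{remark}

For $G\in\cH$ put $\Phi(G)=\varphi(X(T))$, where $X=G+\cK F(X)$. The difference
$X-G$ solves a fixed point equation in the space of bounded functions. The
implicit function theorem in that space shows that $\Phi(G+a_1y+a_2z)$ is a $C^2$
function of $(a_1,a_2)\in\R^2$ for all $y,z\in\cH$. The first derivative is
\begin{equation}\label{eq:DPhi}
D\Phi(G)y=(D\varphi(X(T)),Z(T)),\qquad Z=y+\cK(F'(X)Z).
\end{equation}
By Gronwall's lemma, $D\Phi(G)$ and $D^2\Phi(G)$ are bounded forms on $\cH$ whose
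norms grow at most linearly in $\|G\|_{\cH}$. These crude bounds depend on $T$.
They serve only to justify the calculations below.

In the next two lemmas $G$ and $X$ are as in \eqref{eq:gen}, and $U$ is as in
\eqref{eq:U}.

\begin{lemma}\label{lem:first}
Let $y\in L^2(\Omega,\cH)$ be progressively measurable, with
$\|y(t)\|_2\le a(t)$. Then
$$
|\E D\Phi(G)y|\le C\|D\varphi(X(T))\|_2\,\overline a(T)
+C\int_1^T\|U(s)\|_2\,\overline a(s)\,\dd s.
$$
\end{lemma}

\begin{proof}
Let $\chi=\mathbf 1_{[1,\infty)}$, and define $w$ and $v$ by
$$
w=y+\cK\big((I-\chi P)F'(X)w\big),\qquad v=\chi\Lambda F'(X)w.
$$
Lemma \ref{lem:gron} gives $\|w(t)\|_2\le C\overline a(t)$. Since
$w=(y-\cK Q^{1/2}v)+\cK(F'(X)w)$, formula \eqref{eq:DPhi} gives
$$
D\Phi(G)y=(D\varphi(X(T)),w(T))+D\Phi(G)\,\cK Q^{1/2}v.
$$
The last term is the Malliavin derivative of $\Phi(G)$ in the adapted direction
$v$. By the duality between this derivative and the It\^o integral
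\cite[Section 1.3]{Nualart}, its expectation is
$$
\E\Big[\varphi(X(T))\int_0^T(v,\dd W)\Big]=\int_1^T\E(U(s),v(s))\,\dd s.
$$
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:second}
Let $\varphi$ satisfy \eqref{eq:phi}. There is a function $\varpi\ge0$ with
$$
\int_0^T\varpi(r)\,\dd r\le C\Theta\Big(1+\|g(T)\|+\int_0^T\|U(s)\|_2\,\dd s\Big)
$$
and with the following property. Let $0<r<T$. Let $y,z$ be bounded deterministic
functions that vanish on $[0,r]$ and satisfy
$$
\|y(r+\tau)\|\le m_\alpha(\tau),\qquad
\|z(r+\tau)\|\le m_\alpha(\tau)\eta(\tau)^{\rho\nu}.
$$
Then $|\E D^2\Phi(G)(y,z)|\le\varpi(r)$.
\end{lemma}

\begin{proof}
Let $\chi=\mathbf 1_{[r+1,\infty)}$. For $(a_1,a_2)\in\R^2$ define
\begin{gather*}
w=a_1y+a_2z+\cK\big((I-\chi P)(F(X+w)-F(X))\big),\\
v=\chi\Lambda(F(X+w)-F(X)),\qquad
R=\exp\Big(\int_0^T(v,\dd W)-\frac12\int_0^T\|v\|^2\,\dd s\Big).
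\end{gather*}
Then $X+w$ solves \eqref{eq:gen} with $g$ replaced by $g+a_1y+a_2z$ and $W$
replaced by $W-\int_0^\cdot v\,\dd s$. Since $v$ is bounded, Girsanov's theorem
gives
\begin{equation}\label{eq:shift}
\E\Phi(G+a_1y+a_2z)=\E\big[\varphi(X(T)+w(T))R\big].
\end{equation}

The functions $w$ and $v$ are $C^2$ in $(a_1,a_2)$. Their derivatives have
deterministic bounds, because $y$ and $z$ are bounded. So we may differentiate
\eqref{eq:shift} twice under the expectation. Let subscripts $1$, $2$, $12$
denote derivatives at the origin, where $w=v=0$, and put
$J_i(t)=\int_0^t(v_i,\dd W)$. Then $R_i=J_i(T)$ for $i=1,2$, and by It\^o's
formula
$$
R_{12}=\int_0^T(v_{12}+J_1v_2+J_2v_1,\dd W).
$$
Using \eqref{eq:U}, we obtain
\begin{equation}\label{eq:D2}
\begin{aligned}
\E D^2\Phi(G)(y,z)
&=\E\big[D^2\varphi(X)(w_1,w_2)
+(D\varphi(X),w_{12}+J_2w_1+J_1w_2)\big]_{t=T}\\
&\quad+\int_0^T\E(U,v_{12}+J_1v_2+J_2v_1)\,\dd s.
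\end{aligned}
\end{equation}
The derivatives satisfy
\begin{gather*}
w_1=y+\cK\big((I-\chi P)F'(X)w_1\big),\qquad
w_2=z+\cK\big((I-\chi P)F'(X)w_2\big),\\
w_{12}=\cK\big((I-\chi P)(F''(X)(w_1,w_2)+F'(X)w_{12})\big),\\
v_i=\chi\Lambda F'(X)w_i,\qquad
v_{12}=\chi\Lambda\big(F''(X)(w_1,w_2)+F'(X)w_{12}\big).
\end{gather*}

To estimate them, put
$$
q_1=m_\alpha\eta^{\rho\nu}+\Theta m_0,\qquad q_2=m_\alpha q_1,\qquad
q_3=m_\sigma*q_2+\Theta m_0.
$$
Since $2\alpha=1-\rho\nu$,
$$
\int_0^1m_\alpha^2\eta^{\rho\nu}\,\dd\tau
=\int_0^\delta\tau^{\rho\nu-1}\,\dd\tau
+\delta^{\rho\nu}\int_\delta^1\frac{\dd\tau}\tau\le C\Theta.
$$
Also $q_1,q_2\le C\Theta m_0$ on $[1/2,\infty)$. We split $q_2$ at $1/2$ and use
\eqref{eq:conv} and $\sigma<1$. This gives
$$
\int_0^\infty q_i\,\dd\tau\le C\Theta,\qquad
q_i\le C\Theta m_0\ \text{ on }[1,\infty),\qquad i=1,2,3.
$$
Consequently $m_0*q_i\le C\Theta m_0$, so $\overline{q_1}\le Cq_1$ and
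$\overline{q_3}\le Cq_3$. Similarly $\overline{m_\alpha}\le Cm_\alpha$.

We now apply Lemma \ref{lem:gron}, using the last bound in \eqref{eq:adm} for the
term with $F''$. For $t>r$ we get
$$
\|w_1(t)\|\le Cm_\alpha(t-r),\quad\|w_2(t)\|\le Cq_1(t-r),\quad
\|w_{12}(t)\|\le Cq_3(t-r).
$$
The controls vanish before time $r+1$, so they do not see the singularities of
these bounds:
$$
\|v_1(t)\|\le Cm_0(t-r),\qquad\|v_2(t)\|+\|v_{12}(t)\|\le C\Theta m_0(t-r).
$$
Hence $\|J_1(t)\|_2\le C$ and $\|J_2(t)\|_2\le C\Theta$. By \eqref{eq:mom},
$\|D\varphi(X(T))\|_2\le C(1+\|g(T)\|)$. Thus \eqref{eq:D2} is bounded by
\begin{align*}
\varpi(r)&=C(1+\|g(T)\|)\,(q_1+q_2+q_3+\Theta m_\alpha)(T-r)\\
&\quad+C\Theta\int_r^T\|U(s)\|_2\,m_0(s-r)\,\dd s.
\end{align*}
Integration in $r$ finishes the proof.
\end{proof}

We now connect the equation with the scheme. For $0\le\theta\le1$ put
$$
K_\theta=(1-\theta)K_0+\theta K_1,\qquad g_\theta=(1-\theta)g_0+\theta g_1.
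$$
Each $K_\theta$ is admissible. We attach the index $\theta$ to the objects built
from $(K_\theta,g_\theta)$, and write $X^\theta$ for the solution of
\eqref{eq:gen}. Let $\cE=\cK_1-\cK_0$ be the integral operator with kernel $E$.

\begin{theorem}\label{thm:rep}
If $T=t_N$, then
\begin{multline*}
\E\varphi(X_h^N)-\E\varphi(X(T))
=\int_0^1\E D\Phi_\theta(G_\theta)\big(g_1-g_0+\cE F(X^\theta)\big)\,\dd\theta\\
+\int_0^1\!\int_0^T\sum_{j\ge1}\E D^2\Phi_\theta(G_\theta)
\big(K_\theta(\cdot,r)Q^{1/2}e_j,\,E(\cdot,r)Q^{1/2}e_j\big)\,\dd r\,\dd\theta.
\end{multline*}
\end{theorem}

\begin{proof}
We differentiate $X^\theta=G_\theta+\cK_\theta F(X^\theta)$ in $\theta$. By
\eqref{eq:DPhi},
$$
\frac{\dd}{\dd\theta}\varphi(X^\theta(T))
=D\Phi_\theta(G_\theta)\big(g_1-g_0+\cE F(X^\theta)+\widetilde Y\big),\quad
\widetilde Y(t)=\int_0^tE(t,s)\,\dd W^Q(s).
$$
It remains to treat $\widetilde Y$. Let $\{\phi_l\}$ be an orthonormal basis of
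$L^2((0,T),H)$, and put $\xi_l=\int_0^T(\phi_l,\dd W)$. By \eqref{eq:KHS}, the
operators $\cK_\theta Q^{1/2}$ and $\cE Q^{1/2}$ are Hilbert--Schmidt from
$L^2((0,T),H)$ to $\cH$. So, in $L^2(\Omega,\cH)$,
$$
G_\theta=g_\theta+\sum_l\xi_l\,\cK_\theta Q^{1/2}\phi_l,\qquad
\widetilde Y=\sum_l\xi_l\,\cE Q^{1/2}\phi_l.
$$
The $\xi_l$ are independent standard normal variables. Integration by parts in
each of them gives
$$
\E D\Phi_\theta(G_\theta)\widetilde Y
=\E\sum_lD^2\Phi_\theta(G_\theta)(\cK_\theta Q^{1/2}\phi_l,\cE Q^{1/2}\phi_l).
$$
The sum is a Hilbert--Schmidt inner product of two integral operators. Written
in terms of their kernels, it is the expression in the theorem.
\end{proof}

\section{The convergence result}\label{sec:conv}

Recall that $\beta=\rho$ for the Riesz kernel and $\beta=2$ for tempered kernels.

\begin{theorem}\label{thm:weak}
Let Assumptions \ref{hyp:b}--\ref{hyp:Q} hold with $\beta>3/2$. Let $X$ solve
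\eqref{eq:main}, and let $X_h^n$ be given by \eqref{eq:scheme} with
$\delta=\Delta t+h^{2/\rho}\le1$. Then, for all $\varphi$ satisfying
\eqref{eq:phi} and all $N$ with $t_N\ge1$,
\begin{equation}\label{eq:weak}
|\E\varphi(X_h^N)-\E\varphi(X(t_N))|
\le C(1+\|X_0\|^2)(1+|\ln\delta|)(\Delta t^{\rho\nu}+h^{2\nu}).
\end{equation}
The constant $C$ does not depend on $N$, $h$, $\Delta t$, $X_0$ or $\varphi$. If
instead $1<\beta\le3/2$, then \eqref{eq:weak} holds with $Ct_N^{1/2}$ in place of
$C$.
\end{theorem}

\begin{proof}
By Remark \ref{rem:smooth} we may apply Theorem \ref{thm:rep} with $T=t_N$. Put
$c_T=1$ if $\beta>3/2$, and $c_T=T^{1/2}$ otherwise. We have
$\|g_\theta(T)\|\le C\|X_0\|$. Corollary \ref{cor:U} and \eqref{eq:mom} therefore
give, uniformly in $\theta$,
$$
\|D\varphi(X^\theta(T))\|_2+\int_0^T\|U_\theta(s)\|_2\,\dd s
\le Cc_T(1+\|X_0\|).
$$

Consider the first term of the representation. We have
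$$
\int_0^\infty m_0\eta\,\dd\tau\le C\delta(1+|\ln\delta|)\le C\Theta.
$$
By \eqref{eq:E1} and the boundedness of $F$, the process
$g_1-g_0+\cE F(X^\theta)$ is bounded by $a=C\|X_0\|m_0\eta+C\Theta$. On
$[1,\infty)$ we have $\overline a\le C(1+\|X_0\|)\Theta$. By Lemma
\ref{lem:first}, the first term is at most $Cc_T(1+\|X_0\|)^2\Theta$ in absolute
value.

In the second term, divide each of the two directions by
$C\|A^{-\gamma}Q^{1/2}e_j\|$, omitting the $j$ for which this vanishes. By
\eqref{eq:KHS} and \eqref{eq:E2}, they then satisfy the hypotheses of Lemma
\ref{lem:second}. So the second term is at most
$$
C\sum_j\|A^{-\gamma}Q^{1/2}e_j\|^2\,c_T(1+\|X_0\|)\Theta
=C\|A^{-\gamma}Q^{1/2}\|_{\HS}^2\,c_T(1+\|X_0\|)\Theta.
$$
Finally, $\delta^{\rho\nu}\le\Delta t^{\rho\nu}+h^{2\nu}$.
\end{proof}

Let $\cL(\xi)$ denote the law of $\xi$, and let $\cW_1$ be the Wasserstein
distance of order one on $H$.

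\begin{theorem}\label{thm:limit}
Let Assumptions \ref{hyp:b}--\ref{hyp:Q} hold with $\beta>3/2$, and let
$\delta\le1$. There are probability measures $\mu$ and $\mu_{h,\Delta t}$ on $H$
such that, for every $X_0\in H$,
\begin{align*}
\cW_1(\cL(X(t)),\mu)&\le C(1+\|X_0\|)\br t^{1-\beta},\\
\cW_1(\cL(X_h^n),\mu_{h,\Delta t})&\le C(1+\|X_0\|)\br{t_n}^{1-\beta}.
\end{align*}
Moreover, for all $\varphi$ satisfying \eqref{eq:phi},
\begin{equation}\label{eq:inv}
\Big|\int\varphi\,\dd\mu_{h,\Delta t}-\int\varphi\,\dd\mu\Big|
\le C(1+|\ln\delta|)(\Delta t^{\rho\nu}+h^{2\nu}).
\end{equation}
\end{theorem}

\begin{proof}
Let $K$ be $K_0$ or $K_1$, and write $X[g]$ for the solution of \eqref{eq:gen}
with input $g$. Let $T\ge1$. Let $\varphi\in C^2(H,\R)$ have a bounded second
derivative and $\Lip(\varphi)\le1$. We apply Lemma \ref{lem:first} and Theorem
\ref{thm:mem} along the segment from $0$ to a deterministic $g\in\cH$. With
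Remark \ref{rem:smooth}, this gives
\begin{multline}\label{eq:forget}
|\E\varphi(X[g](T))-\E\varphi(X[0](T))|\\
\le C\overline g(T)
+C\sum_{1\le k<T}\br{T-k}^{-3/2}\|\overline g\|_{L^2(k,\min(k+1,T))}.
\end{multline}
By composing with $\Pi_n$ and mollifying, we extend \eqref{eq:forget} to every
$\varphi$ with $\Lip(\varphi)\le1$.

Now let $K=K_i$ and $X=X[g_i]$, where $i\in\{0,1\}$. Let $s\ge0$, and suppose
that $s$ is a grid point if $i=1$. Then $K(s+t,s+r)=K(t,r)$. So $X(s+\cdot)$
solves \eqref{eq:gen} with the noise $W(s+\cdot)-W(s)$ and the
$\cF_s$-measurable input
$$
g(t)=g_i(s+t)+\int_0^sK(s+t,r)\big(F(X(r))\,\dd r+\dd W^Q(r)\big).
$$
This input satisfies
\begin{align*}
\|g(t)\|_2&\le C\|X_0\|m_0(t)+C\int_t^\infty m_0\,\dd r
+C\Big(\int_t^\infty m_\alpha^2\,\dd r\Big)^{1/2}\\
&\le C(1+\|X_0\|)\br t^{1-\beta}.
\end{align*}
The same bound holds for $\|\overline g(t)\|_2$. We apply \eqref{eq:forget}
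conditionally on $\cF_s$ and take expectations. Since $3/2<\beta\le2$,
$$
\sum_{k<T}\br{T-k}^{-3/2}\br k^{1-\beta}\le CT^{1-\beta}.
$$
Hence
$$
\cW_1\big(\cL(X(s+T)),\cL(X[0](T))\big)\le C(1+\|X_0\|)T^{1-\beta}.
$$
For $X_0=0$ this shows that $\cL(X[0](T))$ is Cauchy in $\cW_1$ as $T\to\infty$,
along the grid if $i=1$. Call the limit $\mu$ if $i=0$ and $\mu_{h,\Delta t}$ if
$i=1$. Letting $s\to\infty$ gives the stated rate for $X_0=0$. Taking $s=0$ then
gives it for every $X_0$. Times below one are covered by \eqref{eq:mom}.

Finally, let $N\to\infty$ in \eqref{eq:weak} with $X_0=0$. By \eqref{eq:mom}, the
variables $\varphi(X(t_N))$ and $\varphi(X_h^N)$ are uniformly integrable. This
gives \eqref{eq:inv}.
\end{proof}

\begin{corollary}
In the setting of Theorem \ref{thm:limit}, let $\varphi$ satisfy \eqref{eq:phi}
and $\Lip(\varphi)\le1$. Then, for $t_N\ge1$,
$$
\Big\|\frac1N\sum_{n=1}^N\varphi(X_h^n)-\int\varphi\,\dd\mu\Big\|_2
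\le C\frac{1+\|X_0\|}{\sqrt{t_N}}
+C(1+|\ln\delta|)(\Delta t^{\rho\nu}+h^{2\nu}).
$$
\end{corollary}

\begin{proof}
Let $n\le l$. By \eqref{eq:U} and Theorem \ref{thm:mem},
$$
|\operatorname{Cov}(\varphi(X_h^n),\varphi(X_h^l))|
\le C\sum_{k<t_n}\br{t_n-k}^{-3/2}\br{t_l-k}^{-3/2}\le C\br{t_l-t_n}^{-3/2}.
$$
So the variance of the average is at most $C/t_N$. Since
$\br t^{1-\beta}\le t^{-1/2}$, Theorem \ref{thm:limit} shows that its mean is
within $C(1+\|X_0\|)t_N^{-1/2}$ of $\int\varphi\,\dd\mu_{h,\Delta t}$. Now use
\eqref{eq:inv}.
\end{proof}

\begin{remark}
We end with examples and with the limits of the results.

(i) For $Q=I$ and $d=1$, Assumption \ref{hyp:Q} holds for every $M$ and every
$0<\nu<1/\rho-1/2$. The orders are $(1-\rho/2)_-$ in time and $(2/\rho-1)_-$ in
space. No $V_h$-valued method has a better spatial order uniformly over the class
\eqref{eq:phi}. Indeed, take $F=0$ and the Riesz kernel. By scaling, $\mu$ is
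centred Gaussian with covariance $c_\rho A^{-1/\rho}$ for some $c_\rho>0$. The
function $\varphi(x)=\frac12\|x-P_hx\|^2$ vanishes on $V_h$, while
$$
\int\varphi\,\dd\mu\ge\frac{c_\rho}2\sum_{k>\dim V_h}\lambda_k^{-1/\rho}
\ge C^{-1}h^{2/\rho-1}.
$$

(ii) If $Q$ is of trace class, we may take $\nu=1/\rho$. The error is then
$O((1+|\ln\delta|)(\Delta t+h^2))$. This includes forcing by $M$ scalar Brownian
motions.

(iii) For the Riesz kernel, the rate $t^{1-\rho}$ in Theorem \ref{thm:limit} is
optimal. Take $F\equiv e_1$ and $X_0=0$. In terms of the Mittag-Leffler function,
$$
\E(X(t),e_1)=tE_{\rho,2}(-\lambda_1t^\rho)
\sim\frac{t^{1-\rho}}{\lambda_1\Gamma(2-\rho)},\qquad t\to\infty.
$$

(iv) The condition $\beta>3/2$ enters Theorem \ref{thm:weak} only through
Theorem \ref{thm:mem}. If \eqref{eq:M} holds with $M=0$, for instance when
$F=0$, then all controls in Section \ref{sec:rep} vanish and $U$ drops out. In
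that case \eqref{eq:weak} is uniform in time for every $\beta>1$. For large
drifts and $\beta\le3/2$ we have proved only the bound with $t_N^{1/2}$. For
general chains of infinite order, the exponent two in the square summability
condition cannot be increased \cite{BHS}. We do not know whether
\eqref{eq:main} shows a similar transition.
\end{remark}

\end{document}
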